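\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Tt}{\widetilde{\mathcal{T}}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}{\noindent}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\csupp}{csupp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
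\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of quasi-sure duality for martingale transport in
arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De March \cite{DM} showed that, under a compactness assumption on tangent convex
functions, the martingale transport problem on $\R^d$ with a nonnegative upper
semianalytic cost has no quasi-sure duality gap, and that its dual is attained
when the value is finite. We give a short proof of this theorem, for the same
dual problem. The hedging strategies are controlled by a single field of linear
subspaces of minimal dimension, which makes the ordinary Koml\'os lemma
sufficient. The convex moderator is obtained by extending a linear form, with no
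gluing of irreducible components. The duality theorem of De March \& Touzi
\cite{DT}, from which the original proof starts, is not used.
\end{abstract}

\section{Introduction}

In martingale optimal transport, one maximizes the expectation of $c(X,Y)$ over
the one-step martingales $(X,Y)$ with given marginals $\mu$ and $\nu$. The
problem comes from model-free finance, see Beiglb\"ock, Henry-Labord\`ere \&
Penkner \cite{BHP} and Galichon, Henry-Labord\`ere \& Touzi \cite{GHT}. Its dual
asks for the cheapest superhedge $\varphi(X)+\psi(Y)+h(X)\cdot(Y-X)\ge c$. For a
measurable cost, this dual may have a gap, or no solution. On the line,
Beiglb\"ock, Nutz \& Touzi \cite{BNT} removed both defects. They require the
inequality only quasi-surely, and integrate $(\varphi,\psi)$ with the help of a
moderator. Their argument treats one at a time the countably many irreducible
intervals of Beiglb\"ock \& Juillet \cite{BJ}.

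In $\R^d$, the irreducible components of De March \& Touzi \cite{DT} and
Ob{\l}\'oj \& Siorpaes \cite{OS} may be uncountably many, and may share parts of
their boundaries. Ghoussoub, Kim \& Lim \cite{GKL} constructed dual functions on
the individual cells of a related paving. The global result is Theorem 3.2 of De
March \cite{DM}, and we know of no proof other than the original one. That proof
starts from the moderated duality of \cite{DT}, which rests on a second class of
tangent convex functions, with its own notion of convergence and its own
Koml\'os theorem. It then builds a moderator on each component, and matches these
moderators along the interfaces in nine lemmas that end with a transfinite
induction.

We replace these two parts by two short arguments. First, among the fields of
subspaces to which a position of finite price can confine the increment $Y-X$,
we take one of least dimension. Minimality prevents the strategies $h$ from
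blowing up in this field (Lemma \ref{lem:field}), and the closedness of the dual
problem follows from the scalar Koml\'os lemma. Second, a tangent convex
function respects every linear relation satisfied by all the functions
$f(y)-f(x)-p(x)\cdot(y-x)$. It is therefore one of them
(Lemma \ref{lem:linear}). Neither argument refers to the components.

Several ideas are borrowed. The passage from semicontinuous to measurable costs
through Choquet's theorem is Kellerer's \cite{Kel}, and was adapted to
martingales in \cite{BNT,DT}. Minimizing the mean size of a domain is the way the
paving is built in \cite{DT}, and projecting strategies on a random subspace is
familiar from Schachermayer \cite{Sch}. Lemma \ref{lem:linear} is a martingale
analogue of the loop criterion for sums $\varphi(x)+\psi(y)$, see Borwein \&
Lewis \cite{BL}. Related statements are in Huesmann \& Stebegg \cite{HS} for
$d=1$, and in \cite[Lemma 5.14]{DM} for finitely many components. Finally,
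Subsection \ref{sec:polar} checks that our moderator meets the exact definition
of \cite{DM}. The iteration and the exchanges of mass used there are adapted from
that paper. None of its results is assumed.

Section \ref{sec:relaxed} sets up the dual problem, Section \ref{sec:main} states
the theorem, and Section \ref{sec:proof} proves it.

\medskip
\no{\bf Notation}\quad Let $X,Y$ be the coordinates of $\Omega:=\R^d\times\R^d$,
and $\Delta:=\{X=Y\}$. We write
\[
\varphi\oplus\psi:=\varphi(X)+\psi(Y),\qquad h^\otimes:=h(X)\cdot(Y-X),\qquad
\Tbf_pf:=f(Y)-f(X)-p^\otimes .
\]
The section of $A\subset\Omega$ at $x$ is $A_x$, and $\dom u:=\{u<\infty\}$. The
symbols $\conv$, $\aff$, $\cl$, $\ri$, $\partial$ stand for convex hull, affine
hull, closure, relative interior and relative boundary. For a measure $m$, we
denote by $m[u]$ the integral, by $\csupp m$ the closed convex hull of the
support, by $\Nc_m$ the Borel null sets, and by $\Lb^1_+(m)$ the integrable Borel
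functions with values in $[0,\infty]$. The conditional law of $Y$ given $X=x$
under $\P$ is $\P_x$. We set $0\cdot\infty:=0$, and we work in ZFC.

\section{The relaxed dual problem}\label{sec:relaxed}

The definitions in this section are those of \cite[Section 2]{DM}.

\subsection{Preliminaries}

Fix probability measures $\mu,\nu$ on $\R^d$ with finite first moments, in convex
order. The set $\Mc(\mu,\nu)$ of their couplings $\P$ such that $\P_x$ has
barycenter $x$ for $\mu$-a.e.\ $x$ is nonempty by Strassen \cite{Str}. A set is
\emph{polar} if it is null for every $\P\in\Mc(\mu,\nu)$, and \emph{q.s.} means
outside a polar set. For universally measurable $c:\Omega\to[0,\infty]$, let
\[
\Sbf(c):=\sup_{\P\in\Mc(\mu,\nu)}\P[c].
\]
If $u,u'\ge0$ are universally measurable and $k:\R^d\to\R^d$ is any map, then
\begin{equation}\label{eq:weak}
u\le u'+k^\otimes\ \text{ q.s.}\quad\Longrightarrow\quad \Sbf(u)\le\Sbf(u').
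\end{equation}
Indeed, $k^\otimes(x,\cdot)$ has mean zero under $\P_x$, so that
$\P_x[u(x,\cdot)]\le\P_x[u'(x,\cdot)]$ for $\mu$-a.e.\ $x$.

Two finitely supported probabilities $\P,\P'$ on $\Omega$ are \emph{competitors}
if they have the same marginals, and $\P_x,\P'_x$ have the same barycenter at
each atom $x$ of the first marginal.

The dual problem is phrased in terms of three set-valued maps from
\cite[Theorem 2.1 and Proposition 2.4]{DT}. For a suitable
$\widehat\P\in\Mc(\mu,\nu)$ with maximal conditional supports, they are
\begin{gather*}
I(x):=\ri\csupp\widehat\P_x,\qquad
\bar J(x):=I(x)\cup\csupp\big(\widehat\P_x|_{\partial I(x)}\big),\\
\underline J(x):=I(x)\cup\big\{y:\nu[\{y\}]>0,\ \widehat\P_x[\{y\}]>0\big\}.
\end{gather*}
The maximality of $\widehat\P$ gives $Y\in\bar J(X)$, q.s. By construction,
$\bar J(x)$ is convex, $x\in I(x)\subset\bar J(x)\subset\cl I(x)$, and the graphs
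of $I$ and $\bar J$ are Borel once a $\mu$-null set of points $x$ is discarded.
We need nothing else from \cite{DT}.

\subsection{Tangent convex functions}

\begin{Definition}
Let $N$ be a Borel polar set disjoint from $\Delta$. A universally measurable
$\theta:\Omega\to[0,\infty]$ is \emph{$N$-tangent convex} if:

\no(T1) $\theta=0$ on $\Delta$, and $\theta(x,\cdot)$ satisfies each convexity
inequality whose points all lie in $(N^c)_x$;

\no(T2) $\P'[\theta]\le\P[\theta]$ whenever $\P$ has finite support in $N^c$ and
$\P'$ is a competitor of $\P$;

\no(T3) for such $\P$ and $\P'$, the set $N\cap\supp\P'$ is never a singleton;

\no(T4) for some $N_\mu\in\Nc_\mu$, the set $A:=\{X\notin N_\mu,\,Y\in I(X)\}$
lies in $N^c$, and $\mathbf 1_A\theta$ is finite and Borel.
\end{Definition}

Let $\Theta$ be the set of functions which are $N$-tangent convex for some $N$. A
sequence $(\theta_n)\subset\Theta$ \emph{generates} $\theta\in\Theta$ if
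\[
\liminf_n\theta_n\le\theta,\quad\text{and}\quad
\P[\theta]\le\limsup_n\P[\theta_n]\ \text{ for every probability $\P$ on }\Omega.
\]
A subset of $\Theta$ is \emph{semi-closed} if it contains everything its
sequences generate. For $a\ge0$, let $\Tc_a$ consist of the functions $\Tbf_pf$,
where $f:\R^d\to\R$ is convex and $\nu$-integrable, $\nu[f]-\mu[f]\le a$, and $p$
is a Borel selection of subgradients of $f$. These functions are
$\emptyset$-tangent convex. Let $\Tt_a$ be the smallest semi-closed set
containing $\Tc_a$, and put
\[
\Tt:=\bigcup_{a\ge0}\Tt_a,\qquad
\|\theta\|:=\inf\{a\ge0:\theta\in\Tt_a\}\quad\text{for }\theta\in\Tt.
\]

\begin{Assumption}\label{ass}
Every sequence in $\Tt_1$ generates some element of $\Tt_1$.
\end{Assumption}

\subsection{Weakly convex functions}

\begin{Definition}\label{def:domain}
Let $\theta\in\Tt$ be $N$-tangent convex. Given $\theta\le\theta'\in\Tt$ and
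$(N_\mu,N_\nu)\in\Nc_\mu\times\Nc_\nu$, define for $x\notin N_\mu$
\begin{align*}
J(x)&:=\conv\big(\dom\theta'(x,\cdot)\setminus N_\nu\big)\cap\aff I(x),\\
J^\circ(x)&:=\{x\}\cup\big(J(x)\setminus N_\nu\big)\cup
\textstyle\bigcup_{x'\in J(x)\setminus N_\mu}I(x'),
\end{align*}
and let $G:=\{X\notin N_\mu,\,Y\in J(X)\setminus N_\nu\}$ and
$G^\circ:=\{X\notin N_\mu,\,Y\in J^\circ(X)\}$. We call $G^\circ$ a
\emph{domain} if, for all $x\notin N_\mu$:

\no(D1) $J(x)=\conv(J(x)\setminus N_\nu)\subset\dom\theta(x,\cdot)$;

\no(D2) $G^c$ is polar and contains $N$, and every competitor of a probability
with finite support in $G$ is concentrated on $G$;

\no(D3) $\underline J(x)\subset J^\circ(x)\subset J(x)\subset\bar J(x)$, and
$J,J^\circ$ are constant on $I(x)\setminus N_\mu$.
\end{Definition}

These are the properties listed in \cite[Proposition 2.7]{DM}. There, the maps
are also extended to $N_\mu$, by constancy on the sets $I(x)$, $x\notin N_\mu$,
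and by singletons elsewhere. These values play no part in the dual problem.

\begin{Proposition}\label{prop:domain}
Under Assumption \ref{ass}, every $N$-tangent convex $\theta\in\Tt$ has a domain
$G^\circ\subset N^c\cap\dom\theta$.
\end{Proposition}

We prove this in Subsection \ref{sec:polar}. For arbitrary maps $f:\R^d\to\R$ and
$p:\R^d\to\R^d$, write $\Tbf_pf\approx\theta$ if $\theta\in\Tt$ and
$\Tbf_pf=\theta$ on some domain. This implies $\Tbf_pf=\theta$, q.s. The function
$f$ is \emph{weakly convex} if such $p$ and $\theta$ exist, and then
\[
\nu\overline\ominus\mu[f]:=\inf\{\|\theta\|:\Tbf_pf\approx\theta
\text{ for some }p\},\qquad
\nu\underline\ominus\mu[f]:=\Sbf(\theta).
\]
By \eqref{eq:weak}, the second quantity is the same for all such pairs
$(p,\theta)$.

\subsection{Problem formulation}

A weakly convex $f$ is a \emph{moderator} for $\varphi,\psi:\R^d\to\R$ if
\[
\varphi+f\in\Lb^1_+(\mu),\qquad\psi-f\in\Lb^1_+(\nu),\qquad
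\nu\overline\ominus\mu[f]=\nu\underline\ominus\mu[f]<\infty .
\]
In this case
$\mu[\varphi]\oplus\nu[\psi]:=\mu[\varphi+f]+\nu[\psi-f]
+\nu\underline\ominus\mu[f]$.
Let $\mathcal D^{qs}(c)$ be the set of triples $(\varphi,\psi,h)$ such that
$\varphi\oplus\psi+h^\otimes\ge c$, q.s., and $(\varphi,\psi)$ has a moderator
$f$ for which $h+p$ is Borel for some $p$ and $\theta$ with
$\Tbf_pf\approx\theta$. The dual problem is
\[
\Ibf^{qs}(c):=\inf_{(\varphi,\psi,h)\in\mathcal D^{qs}(c)}
\mu[\varphi]\oplus\nu[\psi].
\]
With $u:=(\varphi+f)\oplus(\psi-f)+\theta\ge0$, we have
$\mu[\varphi]\oplus\nu[\psi]=\Sbf(u)$ and
$\varphi\oplus\psi+h^\otimes=u+(h+p)^\otimes$, q.s. So \eqref{eq:weak} shows that
the objective does not depend on the moderator, and that
\begin{equation}\label{eq:weakqs}
\Sbf(c)\le\Ibf^{qs}(c).
\end{equation}

\section{Main result}\label{sec:main}

A function $c$ is upper semianalytic if all the sets $\{c\ge a\}$ are analytic.

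\begin{Theorem}[De March {\cite[Theorem 3.2]{DM}}]\label{thm:main}
Suppose that Assumption \ref{ass} holds, and let $c:\Omega\to[0,\infty]$ be upper
semianalytic. Then:

\no{\rm(i)} $\Sbf(c)=\Ibf^{qs}(c)$;

\no{\rm(ii)} if this value is finite, the infimum $\Ibf^{qs}(c)$ is attained.
\end{Theorem}

The proof is completed in Subsection \ref{sec:end}.

\begin{Remark}
Assumption \ref{ass} is part (i) of \cite[Assumption 2.6]{DM}. Part (ii) asks that
the components outside two special families be well ordered, and serves there to
limit the use of the axiom of choice. It is automatic in ZFC, so we omit it. As
our hypothesis is unchanged, so are the sufficient conditions given in
\cite[Propositions 3.10 and 3.14]{DM}. They cover $d\le2$, $d=3$ with $\nu$
absolutely continuous, and every $d$ under the continuum hypothesis.
\end{Remark}

\section{Proof of the main result}\label{sec:proof}

Assumption \ref{ass} is in force from now on. Besides Sion's minimax theorem
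\cite{Sio}, we use four classical results.

\smallskip
\no\emph{Kantorovich duality} \cite[Theorem 1.3]{Vil}. For lower semicontinuous
$k\ge0$, the infimum of $\P[k]$ over all couplings of $\mu$ and $\nu$ is the
supremum of $\mu[a]+\nu[b]$ over bounded continuous $a,b$ with $a\oplus b\le k$.

\no\emph{Koml\'os lemma} \cite[Lemma A1.1]{DS}. For random variables $u_n\ge0$,
some sequence $\widehat u_n\in\conv(u_k:k\ge n)$ converges a.s.\ in $[0,\infty]$.

\no\emph{Measurable selection} \cite[Theorems 18.1 and 21.10]{Kec}. The
projection of a Borel subset of a product of Polish spaces is universally
measurable, and carries a universally measurable selection of that subset.

\no\emph{Choquet's theorem} \cite[Theorem 30.13]{Kec}. Let $\gamma$ map all
subsets of a Polish space to $[0,\infty]$. Assume that $\gamma$ is monotone,
continuous along increasing sequences, and that
$\gamma(K)=\inf\{\gamma(U):U\supset K\text{ open}\}<\infty$ for compact $K$. Then
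$\gamma(A)=\sup\{\gamma(K):K\subset A\text{ compact}\}$ for analytic $A$.

\subsection{Positions of finite price}

\begin{Lemma}\label{lem:cone}
{\rm(i)} $\Tt$ is a convex cone, $\|\cdot\|$ is sublinear on it, and
$\Sbf(\theta)\le\|\theta\|$.

\no{\rm(ii)} If $\sup_n\|\theta_n\|<\infty$, there is $\theta\in\Tt$ with
$\liminf_n\theta_n\le\theta\le\limsup_n\theta_n$ and
$\|\theta\|\le\limsup_n\|\theta_n\|$.
\end{Lemma}

\begin{proof}
(i) The set $\Theta$ is stable under sums (take the union of the exceptional
sets) and under multiplication by $\lambda>0$. Generation is preserved by this
multiplication, and by adding a fixed $\theta'\in\Theta$. Hence
$\lambda\Tt_a=\Tt_{\lambda a}$, and
$\{\theta\in\Theta:\theta+\theta'\in\Tt_{a+b}\}$ is semi-closed. Applying this
twice, starting from $\Tc_a+\Tc_b\subset\Tc_{a+b}$, we get
$\Tt_a+\Tc_b\subset\Tt_{a+b}$ and then $\Tt_a+\Tt_b\subset\Tt_{a+b}$. Finally,
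$\{\theta\in\Theta:\Sbf(\theta)\le a\}$ is semi-closed. It contains $\Tc_a$,
because $\P[\Tbf_pf]=\nu[f]-\mu[f]$ there, for all $\P\in\Mc(\mu,\nu)$.

(ii) By scaling and Assumption \ref{ass}, $(\theta_n)$ generates some
$\theta\in\Tt$. Testing with Dirac masses gives $\theta\le\limsup_n\theta_n$.
Every tail of the sequence also generates $\theta$, so $\theta\in\Tt_a$ for all
$a>\limsup_n\|\theta_n\|$.
\end{proof}

A \emph{position} is a triple
$g=(\varphi,\psi,\theta)\in\Lb^1_+(\mu)\times\Lb^1_+(\nu)\times\Tt$. Its
\emph{price} is $\|g\|:=\mu[\varphi]+\nu[\psi]+\|\theta\|$. We also write $g$ for
the function $\varphi\oplus\psi+\theta\ge0$, so that $\Sbf(g)\le\|g\|$. By Lemma
\ref{lem:cone} applied to partial sums, $\sum_ng_n$ is a position whenever
$\sum_n\|g_n\|<\infty$. In particular, for any sequence of positions,
$\sum_n\eps_ng_n$ is a position for suitable $\eps_n>0$.

A \emph{field} is a Borel set $W\subset\R^d\times\R^d$ whose sections $W_x$ are
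linear subspaces. We set $\Omega_W:=\{Y-X\in W_X\}$. A position $g$
\emph{confines to} $W$ if, for every $x$ and every probability $q$ on $\R^d$ with
barycenter $x$,
\[
q[g(x,\cdot)]<\infty\quad\Longrightarrow\quad q[x+W_x]=1 .
\]

\begin{Lemma}\label{lem:field}
There are a field $W$ and a position $g_*$ confining to $W$ such that:

\no{\rm(i)} $\Omega_W^c$ is polar, and the orthogonal projection on $W_x$ is Borel
in $x$;

\no{\rm(ii)} if positions $g_n$ and Borel maps $h_n$ satisfy
$\sum_n\|g_n\|<\infty$, $h_n(x)\in W_x$ for all $x$, and $g_n+h_n^\otimes\ge0$ on
$\Omega_W$, then $\sum_n|h_n|<\infty$, $\mu$-a.s.
\end{Lemma}

\begin{proof}
For a field $W$, the set of $(x,v_1,\dots,v_k)$ with $v_1,\dots,v_k$ orthonormal
in $W_x$ is Borel. By measurable selection, $\dim W_x$ and the projection on
$W_x$ are universally measurable in $x$.

Consider the fields to which some position confines. The constant field $\R^d$ is
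one of them. They are stable under countable intersections, since
$\sum_n\eps_ng_n$ confines to $\bigcap_nW^n$ when each $g_n$ confines to $W^n$.
Intersecting a minimizing sequence, we find among them a field $W$ which
minimizes $\int\dim W_x\,\mu(dx)$. Let $g_*=(\varphi_*,\psi_*,\theta_*)$ confine
to it.

(i) Setting $W_x:=\{0\}$ and $\varphi_*(x):=\infty$ on a suitable Borel
$\mu$-null set makes the projection Borel. For $\P\in\Mc(\mu,\nu)$, we have
$\P[g_*]<\infty$, and the choice $q=\P_x$ gives $\P[\Omega_W]=1$.

(ii) Define a field $W'\subset W$ by
$W'_x:=\{v\in W_x:\sum_n|h_n(x)\cdot v|<\infty\}$. We claim that
$g_*+\sum_ng_n$ confines to $W'$. Let $q$ have barycenter $x$ and integrate the
section of this position at $x$. Then $q$ is concentrated on $x+W_x$. On this
set, the negative part of $h_n^\otimes(x,\cdot)$ is at most $g_n(x,\cdot)$. As
$h_n^\otimes(x,\cdot)$ has mean zero under $q$,
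\[
\sum_nq\big[|h_n^\otimes(x,\cdot)|\big]\le2\sum_nq[g_n(x,\cdot)]<\infty .
\]
Thus $q[x+W'_x]=1$, as claimed. By minimality, $W'_x=W_x$ for $\mu$-a.e.\ $x$. It
remains to let $v$ run through an orthonormal basis of $W_x$.
\end{proof}

\subsection{Moderated duality}

Fix $W$ and $g_*$ as above. For an arbitrary function $c:\Omega\to[0,\infty]$,
let
\[
\Ibf(c):=\inf\big\{\|g\|:\ g\text{ is a position, and }c\le g+h^\otimes
\text{ on }\Omega_W\text{ for some Borel }h\big\}.
\]
This is monotone in $c$. By \eqref{eq:weak}, $\Sbf(c)\le\Ibf(c)$ when $c$ is
universally measurable.

\begin{Lemma}\label{lem:closed}
If $0\le c_n\uparrow c$, then $\Ibf(c_n)\uparrow\Ibf(c)$. The infimum $\Ibf(c)$
is attained when it is finite.
\end{Lemma}

\begin{proof}
We may assume that $L:=\sup_n\Ibf(c_n)<\infty$. We construct $(g,h)$ with
$\|g\|\le L$ and $c\le g+h^\otimes$ on $\Omega_W$. This proves the first claim,
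and the second follows by taking $c_n=c$.

Choose $g_n=(\varphi_n,\psi_n,\theta_n)$ and $h_n$ with $\|g_n\|\le L+1/n$ and
$c_n\le g_n+h_n^\otimes$ on $\Omega_W$. After projecting, $h_n(x)\in W_x$. Apply
the Koml\'os lemma successively to $\psi_n$ under $\nu$, and to $\varphi_n$,
$|h_n|$ and the positive and negative parts of the coordinates of $h_n$ under
$\mu$. This yields convex weights $(\lambda^n_k)_{k\ge n}$ for which the averages
of all these sequences converge a.s.\ in $[0,\infty]$. We mark averages with a
hat, as in $\widehat g_n:=\sum_k\lambda_k^ng_k$.

Suppose that $r_n:=\sum_k\lambda^n_k|h_k|$ tends to infinity on a set $B$ with
$\mu[B]>0$. Choose $n_j$ such that $\mu[B\cap\{r_{n_j}<2^j\}]\le2^{-j}$, and let
$\eps_k:=\sum_{j\ge1}2^{-j}\lambda_k^{n_j}$. Then $\sum_k\eps_k=1$, and the
Borel--Cantelli lemma gives
\[
\sum_k\eps_k|h_k|=\sum_j2^{-j}r_{n_j}=\infty,\quad\mu\text{-a.s. on }B.
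\]
This contradicts Lemma \ref{lem:field} (ii) for the pairs
$(\eps_kg_k,\eps_kh_k)$. So $\lim_nr_n<\infty$, and $\widehat h_n$ converges in
$\R^d$, $\mu$-a.s.

Put $(\varphi,h):=(\limsup_n\widehat\varphi_n,\lim_n\widehat h_n)$ where
$\widehat h_n$ converges, and $(\varphi,h):=(\infty,0)$ elsewhere. Put
$\psi:=\limsup_n\widehat\psi_n$, and let $\theta$ be given by Lemma
\ref{lem:cone} (ii) for $(\widehat\theta_n)$. By Fatou's lemma,
$g:=(\varphi,\psi,\theta)$ satisfies $\|g\|\le\limsup_n\|\widehat g_n\|\le L$.
On $\Omega_W$ we have $c_n\le\widehat g_n+\widehat h_n^\otimes$, and taking the
lower limit gives $c\le g+h^\otimes$.
\end{proof}

The next lemma is the classical duality of \cite{BHP}, written with positions.

\begin{Lemma}\label{lem:usc}
Let $u\ge0$ be bounded and upper semicontinuous, and $\eps>0$. There are a
position $g$ with $\|g\|\le\Sbf(u)+\eps$ and a Borel map $h$ such that
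$g+h^\otimes$ is finite, continuous and strictly larger than $u$ on $\Omega$.
\end{Lemma}

\begin{proof}
The set $\Pi$ of all couplings of $\mu$ and $\nu$ is convex and weakly compact.
For bounded continuous $k:\R^d\to\R^d$, the map $\P\mapsto\P[u-k^\otimes]$ is
upper semicontinuous on $\Pi$, by uniform integrability. The minimax theorem
gives
\[
\Sbf(u)=\sup_{\P\in\Pi}\inf_k\P[u-k^\otimes]
=\inf_k\sup_{\P\in\Pi}\P[u-k^\otimes].
\]
Take a nearly optimal $k$, and apply Kantorovich duality to
$C(1+|X|+|Y|)-u+k^\otimes$, which is nonnegative for large $C$. After adding a
small constant, we obtain continuous $\varphi,\psi$ of linear growth such that
\[
\xi:=\varphi\oplus\psi+k^\otimes>u,\qquad\mu[\varphi]+\nu[\psi]\le\Sbf(u)+\eps .
\]
The convex function $f(y):=\sup_x\{-\varphi(x)-k(x)\cdot(y-x)\}$ satisfies
$-\varphi\le f\le\psi$, since $\xi\ge0$. Let $p$ be its subgradient of least norm,
which is Borel. Take $g:=(\varphi+f,\psi-f,\Tbf_pf)$ and $h:=k+p$. Then
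$g+h^\otimes=\xi$ and $\|g\|\le\mu[\varphi]+\nu[\psi]$.
\end{proof}

\begin{Proposition}\label{prop:mod}
For upper semianalytic $c:\Omega\to[0,\infty]$, we have $\Ibf(c)=\Sbf(c)$.
\end{Proposition}

\begin{proof}
For $A\subset\Omega\times[0,\infty)$, let $c_A(\omega):=\sup\{t:(\omega,t)\in A\}$,
with $\sup\emptyset:=0$, and let $\gamma(A):=\Ibf(c_A)$. This set function is
monotone, and continuous along increasing sequences by Lemma \ref{lem:closed}.

If $K$ is compact, then $c_K$ is bounded and upper semicontinuous. With $(g,h)$
from Lemma \ref{lem:usc}, the set
$U:=\{(\omega,t):0\le t<(g+h^\otimes)(\omega)\}$ is an open neighborhood of $K$,
and
\[
\Sbf(c_K)\le\gamma(K)\le\gamma(U)\le\|g\|\le\Sbf(c_K)+\eps .
\]
So $\gamma(K)=\Sbf(c_K)$, and Choquet's theorem applies. The set
$A:=\bigcup_{r\in\mathbb Q,\,r>0}\{c\ge r\}\times[0,r)$ is analytic, and $c_A=c$.
Hence $\Ibf(c)=\sup\{\Sbf(c_K):K\subset A\text{ compact}\}\le\Sbf(c)$.
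\end{proof}

\subsection{Construction of the moderator}

\begin{Lemma}\label{lem:linear}
If $\theta$ is $N$-tangent convex, there are $f:\R^d\to\R$ and $p:\R^d\to\R^d$
such that $\theta=\Tbf_pf$ on $N^c\cap\dom\theta$.
\end{Lemma}

\begin{proof}
Let $E$ be the vector space of finitely supported maps from $\R^d$ to
$\R\times\R^d$, and let
\[
e(x,y):=(1,0)\,\mathbf 1_{\{y\}}-(1,y-x)\,\mathbf 1_{\{x\}}\in E .
\]
For a linear form $\ell$ on $E$, define $f(z):=\ell\big((1,0)\mathbf 1_{\{z\}}\big)$
and $p(z)\cdot v:=\ell\big((0,v)\mathbf 1_{\{z\}}\big)$. Then
$\ell\circ e=\Tbf_pf$. So we need $\ell\circ e=\theta$ on $A:=N^c\cap\dom\theta$.
A linear form on the span of $e(A)$ extends to $E$. It therefore suffices to show
that $\sigma[e]=0$ implies $\sigma[\theta]=0$, for every signed measure $\sigma$
with finite support in $A$.

Both $e$ and $\theta$ vanish on $\Delta\subset A$. By changing $\sigma$ on
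$\Delta$, we may assume that its first marginal is zero. Then $\sigma[e]=0$ says
that its second marginal is zero, and that $\sum_y\sigma[\{(x,y)\}]\,y=0$ for
every $x$. Unless $\sigma=0$, its positive and negative parts are thus, up to a
common factor, competitors supported in $N^c$. Applying (T2) in both directions
gives $\sigma[\theta]=0$.
\end{proof}

\subsection{Structure of polar sets}\label{sec:polar}

It remains to place a domain inside $N^c\cap\dom\theta$. In this subsection,
$q$ and $q'$ are finitely supported probabilities on $\R^d$. If they have the
same barycenter, then
\[
\tfrac12(\delta_x\otimes q+\delta_{x'}\otimes q')\quad\text{and}\quad
\tfrac12(\delta_x\otimes q'+\delta_{x'}\otimes q)
\]
are competitors. We say that the second is obtained by \emph{exchanging} $(x,q)$
and $(x',q')$.

\begin{proof}[Proof of Proposition \ref{prop:domain}]
\underline{Step 1:} We construct $\theta'$, $N_\mu$ and $N_\nu$. Let $M$ be a
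Borel polar set containing $\{Y\notin\bar J(X)\}$. We define positions $g_k$,
whose third entries $\theta_k$ are $N_k$-tangent convex, starting from
$g_0:=g_*$, $g_1:=(0,0,\theta)$ and $N_1:=N$. For $k\ge1$, the set
$M_k:=M\cup N_0\cup\dots\cup N_k$ is polar. Proposition \ref{prop:mod} for the
cost $\infty\mathbf 1_{M_k}$ provides a position $g_{k+1}$ which is infinite on
$M_k\cap\Omega_W$. Choose $\eps_k>0$, with $\eps_1=1$, such that
$g'=(\varphi',\psi',\theta'):=\sum_k\eps_kg_k$ is a position. Then
$\theta'\ge\theta$. Take Borel null sets $N_\nu\supset\{\psi'=\infty\}$ and
$N_\mu\supset\{\varphi'=\infty\}$, and put
\[
D(x):=\dom\theta'(x,\cdot)\setminus N_\nu,\qquad
\Gamma:=\{X\notin N_\mu,\ Y\in D(X)\}\cap\Omega_W .
\]
The set $\Gamma^c$ is polar. Since $g'$ is finite on $\Gamma$, the set $\Gamma$
meets neither $M$ nor any $N_k$. Enlarge $N_\mu$ so that
$\widehat\P_x[\Gamma_x]=1$ and, by (T4), $\{x\}\times I(x)\subset N^c$ for all
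$x\notin N_\mu$. From now on, $x,x'\notin N_\mu$.

The set $C(x):=\conv\Gamma_x$ is contained in $\bar J(x)\subset\cl I(x)$, and its
closure contains $\csupp\widehat\P_x$. Hence $\ri C(x)=I(x)$. This has the
following consequence:

\smallskip
\no$(*)$ if $z\in I(x)$ and $q$ has its barycenter in $\aff I(x)$, then
$tq+(1-t)q'$ has barycenter $z$ for some $t\in(0,1)$ and some $q'$ on $\Gamma_x$.

\step2 We prove (D1) and (D2). Let $\P$ have finite support in
$\Gamma\cup\Delta$, and let $\P'$ be a competitor. Summing (T2) over the
$\theta_k$ gives
\begin{equation}\label{eq:finite}
\P'[\theta']\le\P[\theta']<\infty .
\end{equation}
If $y\in C(x)$ is the barycenter of $q$ on $\Gamma_x$, exchanging $(x,q)$ and
$(y,\delta_y)$ shows that $\theta'(x,y)<\infty$. As also $C(x)\subset x+W_x$, we
get $C(x)\setminus N_\nu=\Gamma_x$. Next,
\begin{equation}\label{eq:face}
q[D(x)]=1\text{ and $q$ has its barycenter in }\aff I(x)
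\quad\Longrightarrow\quad q[\Gamma_x]=1 .
\end{equation}
Indeed, the mixture given by $(*)$ for $z=x$ integrates $g'(x,\cdot)$, hence
$g_*(x,\cdot)$, and is therefore concentrated on $x+W_x$.

In the notation of Definition \ref{def:domain}, it follows that $J=C$ and
$G=\Gamma$, and (D1) holds. Now let $\P'$ be a competitor of $\P$, with $\P$
supported in $G$. By \eqref{eq:finite} and the equality of marginals, each
$\P'_x$ is concentrated on $D(x)$. Its barycenter is that of $\P_x$, which lies in
$C(x)$. So $\P'[G]=1$ by \eqref{eq:face}, and (D2) holds.

\step3 We prove (D3). The main point is that
\begin{equation}\label{eq:nested}
I(x')\cap J(x)\ne\emptyset\quad\Longrightarrow\quad G_{x'}\subset G_x .
\end{equation}
Let $z\in I(x')\cap J(x)$ and $y\in G_{x'}$. Then $z$ is the barycenter of some
$q$ on $G_x$ and, by $(*)$, of some $q'$ on $G_{x'}$ which charges $y$. Exchanging
$(x,q)$ and $(x',q')$ gives $y\in G_x$, by (D2).

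For $x'\in J(x)$, \eqref{eq:nested} yields $I(x')\subset J(x')\subset J(x)$, so
$J^\circ(x)\subset J(x)\subset\bar J(x)$. For $x'\in I(x)$, it applies in both
directions and yields $J(x')=J(x)$. Since $x\in J(x)$, the union defining
$J^\circ(x)$ contains $I(x)$, and $J^\circ(x)$ depends only on $J(x)$. Finally,
the atoms of $\widehat\P_x$ belong to $G_x$, so
$\underline J(x)\subset J^\circ(x)$.

\step4 We have $G^\circ\subset\dom\theta$ by (D1) and (D3), and we know that
$G\cup\Delta\subset N^c$. It remains to see that $(x,y)\notin N$ when $y\in I(x')$
and $x'\in J(x)$. Such a point $y$ is the barycenter of some $q$ on
$G_{x'}\subset G_x$. Exchange $(x,q)$ and $(x',\delta_y)$. The initial measure is
supported in $N^c$, and the only atom of its competitor which could lie in $N$ is
$(x,y)$. By (T3), it does not.
\end{proof}

\subsection{Duality result}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
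By \eqref{eq:weakqs}, it suffices to assume $\Sbf(c)<\infty$ and to find an
element of $\mathcal D^{qs}(c)$ of value $\Sbf(c)$. Proposition \ref{prop:mod}
and Lemma \ref{lem:closed} give a position $g=(\bar\varphi,\bar\psi,\theta)$ and a
Borel map $\bar h$ such that
\[
\|g\|=\Sbf(c),\qquad c\le g+\bar h^\otimes\ \text{ q.s.}
\]
Both properties survive if we replace the infinite values of $\bar\varphi$ and
$\bar\psi$ by $0$. By \eqref{eq:weak} and Lemma \ref{lem:cone} (i), we have
$\Sbf(c)\le\mu[\bar\varphi]+\nu[\bar\psi]+\Sbf(\theta)\le\|g\|=\Sbf(c)$, and so
$\Sbf(\theta)=\|\theta\|$.

Lemma \ref{lem:linear} and Proposition \ref{prop:domain} give $f$ and $p$ with
$\Tbf_pf\approx\theta$. By Lemma \ref{lem:cone} (i) again,
\[
\Sbf(\theta)=\nu\underline\ominus\mu[f]\le\nu\overline\ominus\mu[f]
\le\|\theta\|=\Sbf(\theta).
\]
Thus $f$ is a moderator for $\varphi:=\bar\varphi-f$ and $\psi:=\bar\psi+f$. With
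$h:=\bar h-p$, the map $h+p$ is Borel, and
$\varphi\oplus\psi+h^\otimes=g+\bar h^\otimes\ge c$, q.s. Hence
$(\varphi,\psi,h)\in\mathcal D^{qs}(c)$, and
$\mu[\varphi]\oplus\nu[\psi]=\|g\|=\Sbf(c)$.
\end{proof}

\end{document}
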